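\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title[Dielectric resonances of arbitrary amplitude]{Nonlinear dielectric resonances of arbitrary amplitude for high-index Kerr resonators}
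\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the scattering resonances of dielectric resonators with a Kerr nonlinearity, without assuming that the resonant state is small. For every bounded Lipschitz resonator in two or three dimensions, once the contrast $\tau$ exceeds a threshold depending only on the shape, the principal linear resonance continues to a connected set of subwavelength nonlinear resonances on which the normalization constant $\N$ takes every positive value. In two dimensions this set is an analytic curve with no bifurcation at any amplitude. For a three-dimensional symmetric dimer, we prove symmetry breaking whenever a geometric coupling constant is less than $1/2$, bound the critical amplitude explicitly, and obtain asymmetric states at all amplitudes above this bound. The condition holds for particles of any shape contained in two mirror-image balls whose gap exceeds half their radius. We also exhibit convex dimers whose principal states never break symmetry. Finally, we remove the simplicity assumption from the small-amplitude theory and show that, in three dimensions, there are infinitely many resonances for every contrast and every prescribed $L^4$ norm.
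\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dielectric particle with a large refractive index traps light at wavelengths much longer than its diameter \cite{Kuz}. The trapped field can be strong enough to change the index through the Kerr effect, which makes such particles useful in nonlinear optics. The linear theory is well established: in the high-contrast limit, the subwavelength resonances are determined by the eigenvalues of the Newtonian potential \cite{ADFMS,MMS}.

The nonlinear theory is so far a local one. Ammari and Li \cite{AL} proved that nonlinear resonances of small amplitude bifurcate from simple linear resonances, and that the principal branch of a dilute three-dimensional dimer loses its symmetry at a small critical amplitude. In their concluding remarks they propose the study of large-amplitude states and of symmetry breaking at large amplitude. Ammari, Gorea and Li \cite{AGL} have since followed these branches numerically, also for dimers that are far from dilute. The aim of this work is to prove existence and symmetry breaking beyond the small-amplitude and dilute regimes.

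\subsection{Main results and layout}
Following \cite{AL}, we look for frequencies $\omega\in\C$ and outgoing solutions of
\begin{equation}\label{eq:model}
-\Delta u-\omega^2u=\tau\omega^2\chi_D(1+|u|^2)u\quad\text{in }\R^d,\qquad \norm{u}_{L^2(D)}^2=\N,
\end{equation}
where $d=2,3$, the bounded set $D$ is the resonator, and $\tau>0$ is the contrast. The existence results \cite[Theorems 3.5 and 3.6]{AL} require $\N+\tau^{-1}$ to be small.

Our first main result removes the restriction on $\N$ for the principal resonance. Theorems~\ref{thm:3d} and~\ref{thm:2d} give a subwavelength resonance whenever $\tau(1+\N)\ge\tau_0(D)$. For $\tau\ge\tau_0(D)$, they give a connected set of resonances that starts at the linear one and covers the whole range $0<\N<\infty$. In three dimensions, the proof combines the Leray--Schauder degree with an a priori bound (Proposition~\ref{prop:apriori}) for complex states whose values lie in a sector. In two dimensions we also obtain uniqueness among all states of low frequency.

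The hypotheses of simplicity and of high contrast are addressed in Section~\ref{sec:multiple}. Theorem~\ref{thm:multiple} shows that every linear resonance is a bifurcation point, whatever its multiplicity and whatever $\tau$. Theorem~\ref{thm:imag} produces, for $d=3$ and every $\tau>0$, infinitely many resonances with any prescribed $L^4$ norm. These last resonances are purely imaginary and are not subwavelength.

The second part of the paper (Section~\ref{sec:dimer}) concerns a symmetric dimer. For $d=3$, let $\gamma$ be the largest ratio of mutual energy to self-energy for a positive charge on one particle and its mirror image. If $\gamma<1/2$, Theorem~\ref{thm:break} gives a symmetry-breaking bifurcation at an amplitude
\[
\N_{\rm crit}\le\frac{\gamma\,|D|}{1-2\gamma}+\Or(\tau^{-1/2}),
\]
and asymmetric states for every $\N$ above this bound. The condition holds whenever the particles lie in mirror-image balls of radius $R$ separated by a gap larger than $R/2$ (Proposition~\ref{prop:balls}). In comparison, \cite[Theorem 4.12]{AL} is local and assumes that the critical amplitude is sufficiently small. Some geometric condition is necessary: by Theorem~\ref{thm:nobreak}, there are convex dimers whose principal states are symmetric at all amplitudes. For $d=2$, the principal branch has no bifurcation at any amplitude (Corollary~\ref{cor:2d}); the reduction used for \cite[Theorem 4.14]{AL} covers small amplitudes. The questions that we leave open are listed in Section~\ref{sec:conclusion}.

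\subsection{Related works}
Besides its computations, \cite{AGL} proves a local modal decomposition for the problem driven by an incident wave. In a related model, where the contrast enters the transmission condition, Ammari and Thalhammer \cite{AT} lift nondegenerate solutions of a finite capacitance system to resonant states; see also \cite{AG} for metascreens. No nondegeneracy is assumed here, and the limit problem in three dimensions is infinite-dimensional.

For the nonlinear Helmholtz equation at a fixed real frequency, Chen, Ev\'equoz and Weth \cite{CEW} used degree theory and a priori bounds to treat large incident waves. For Schr\"odinger equations with double-well potentials, symmetry breaking was established in \cite{KKSW} at small amplitude and in \cite{KKP} beyond it. Those equations are variational and have real ground states, whereas the principal states of \eqref{eq:model} are complex.

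Several of our arguments adapt known ideas. The a priori bound uses the logarithmic divergence behind the Liouville theorem for $-\Delta U\ge U^3$ in $\R^3$; see \cite{AS}. The use of an invariant cone to follow asymmetric solutions globally goes back to Dancer \cite{Dan}. Lemma~\ref{lem:degree} is a version of Ize's bifurcation theorem for circle-equivariant maps \cite{Ize}. Theorem~\ref{thm:imag} is a nonlinear analogue of the result of Lax and Phillips \cite{LP} on purely imaginary resonances of obstacles, and its proof uses a dual variational formulation, as does \cite{EW}. Lemma~\ref{lem:planes} uses moving planes in the integral form of \cite{CLO}.

\subsection*{Notation}
We write $\norm{\cdot}_p$ for the $L^p$ norm and $\langle f,g\rangle=\int\bar fg\ud x$, both over $D$ unless another domain is indicated. The positive constants $c,C$ may change from line to line and never depend on $\tau$ or $\N$. The relation $a\asymp b$ means $ca\le b\le Ca$.

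\section{Problem formulation and preliminaries}

\subsection{Nonlinear resonances and rescaling}
Let $D\subset\R^d$ be a bounded open set with Lipschitz boundary, not necessarily connected. In particular,
\begin{equation}\label{eq:density}
|D\cap B_s(x)|\ge c_Ds^d\qquad\text{for }x\in\overline D,\ 0<s\le1 .
\end{equation}
Let $G^\omega(x)=e^{i\omega|x|}/(4\pi|x|)$ if $d=3$. If $d=2$, let $G^\omega(x)=\frac i4H_0^{(1)}(\omega|x|)$, and consider only $\Re\omega>0$. The volume potential
\[
\K_D^\omega[f](x)=\int_DG^\omega(x-y)f(y)\ud y
\]
is holomorphic in $\omega$ and maps $L^2(D)$ boundedly into $H^2_{\rm loc}(\R^d)$, hence into $C^{1/2}(\overline D)$. We denote by $\K_D$ the Newtonian potential, whose kernel is $G^0$ for $d=3$ and $-\frac1{2\pi}\ln|x-y|$ for $d=2$.

As in \cite[Definition 2.3]{AL}, $\omega$ is a \emph{nonlinear dielectric resonance} if there is a nonzero $u\in H^2(D)$, or equivalently $u\in C(\overline D)$, such that
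\begin{equation}\label{eq:LS}
u=\tau\omega^2\K_D^\omega[(1+|u|^2)u].
\end{equation}
Its \emph{normalization constant} is $\N=\norm u_2^2$. To treat all amplitudes at once, we set
\[
\theta=\frac{\N}{1+\N},\qquad\delta=\frac1{\sqrt{\tau(1+\N)}},\qquad\omega=\delta z,\qquad u=\sqrt\N\,v .
\]
Then \eqref{eq:LS} becomes
\begin{equation}\label{eq:scaled}
v=z^2\K_D^{\delta z}[g_\theta(v)],\qquad\norm v_2=1,\qquad g_\theta(v):=(1-\theta+\theta|v|^2)v .
\end{equation}
For fixed $\tau$ we have $\delta=\delta_\tau(\theta):=\sqrt{(1-\theta)/\tau}$. The value $\theta=0$ gives the linear problem. For $d=3$ we also allow $\theta=1$ and $\delta=0$, so that $\N=\infty$ becomes an ordinary parameter value.

For $d=3$, put $\omega_0=1/(5\diam D)$. For $x,y\in D$ and $|\omega|\le\omega_0$,
\begin{equation}\label{eq:kernel}
G^0(x-y)\asymp|x-y|^{-1},\qquad|G^\omega(x-y)-G^0(x-y)|\le\min\big\{C|\omega|,\tfrac14G^0(x-y)\big\}.
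\end{equation}

\begin{definition}\label{def:principal}
Let $d=3$, $\theta\in[0,1]$ and $\delta\ge0$. A solution $(z,v)$ of \eqref{eq:scaled} is \emph{principal} if
\[
\Re z>0,\qquad\delta|z|\le\omega_0,\qquad|\Im v|\le\Re v\ \text{ in }D,\qquad\int_Dv\ud x>0 .
\]
\end{definition}

The last condition only fixes the phase of $v$. The small-amplitude states of \cite{AL} associated with the largest eigenvalue of $\K_D$ are principal in this sense.

\subsection{Linear resonances for a frozen intensity}
Let $d=3$ and $M\ge1$, and let $\mathcal V_M$ be the set of real $V\in C(\overline D)$ with $M^{-1}\le V\le M$. For $V\in\mathcal V_M$, the operator $f\mapsto\K_D[Vf]$ is compact and self-adjoint on $L^2(V\mathrm dx)$ and has a positive kernel. By the Krein--Rutman theorem, its largest eigenvalue
\begin{equation}\label{eq:rayleigh}
\lambda(V)=\max_{f\ne0}\frac{\langle f,\K_D[f]\rangle}{\int_D|f|^2V^{-1}\ud x}
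\end{equation}
is simple and has a positive eigenfunction $\phi(V)$ with $\norm{\phi(V)}_2=1$. We need the corresponding resonance, with estimates that are uniform in $V$.

\begin{lemma}\label{lem:frozen}
There are $\delta_M,C_M>0$ such that, for $V\in\mathcal V_M$ and $0\le\delta\le\delta_M$, the problem
\begin{equation}\label{eq:frozen}
v=z^2\K_D^{\delta z}[Vv],\qquad\norm v_2=1,\qquad\int_Dv\ud x>0
\end{equation}
has a solution $(z(V,\delta),v(V,\delta))$ with the following properties.
\begin{enumerate}
\item $C_M^{-1}\le\lambda(V),\phi(V)\le C_M$, and
\[
|z(V,\delta)-\lambda(V)^{-1/2}|+\norm{v(V,\delta)-\phi(V)}_\infty\le C_M\delta.
\]
\item It is a Lipschitz function of $(V,\delta)$ with values in $\C\times C(\overline D)$, and $v(V,\delta)$ is bounded in $C^{1/2}(\overline D)$.
\item Any solution of \eqref{eq:frozen} with $\Re z>0$, $|z|\le M$ and $|\Im v|\le\Re v$ coincides with it.
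\end{enumerate}
\end{lemma}

\begin{proof}
Constants may depend on $M$. We have $\lambda\asymp1$ by \eqref{eq:rayleigh}, and then $\norm\phi_\infty\le C$ by the eigenvalue equation. Hence $\norm\phi_1\ge\norm\phi_\infty^{-1}\ge c$, and $G^0\ge c$ gives $\phi\ge c$.

Choose $c_1>0$, independent of $V$, with $G^0(x-y)\ge c_1\phi(x)\phi(y)$. The operator
\[
f\mapsto\K_D[Vf]-c_1\phi\int_DV\phi f\ud x
\]
has a nonnegative kernel and the positive eigenfunction $\phi$. Its eigenvalues with bounded eigenfunctions therefore have modulus at most $\lambda-c_1\int V\phi^2\le\lambda-c_2$. Every other eigenfunction of $\K_DV$ is orthogonal to $\phi$ in $L^2(V\mathrm dx)$, so it is an eigenfunction of this operator with the same eigenvalue. Thus $\K_DV$ has a spectral gap $c_2>0$ independent of $V$, and we may assume $c_2\le\lambda$.

The resolvent of $\K_DV$ is then uniformly bounded on the circle $|\zeta-\lambda|=c_2/2$. By perturbation of the Riesz projection \cite{Kato}, for $|\omega|\le c$ the operator $\K_D^\omega V$ has exactly one eigenvalue $\lambda(V,\omega)$ inside this circle, and it is simple. This eigenvalue and its eigenfunction, normalized as in \eqref{eq:frozen}, are Lipschitz in $(V,\omega)$. For the eigenfunction this holds first in $L^2$, and then in $C(\overline D)$ by the equation. For small $\delta$, the map $z\mapsto\lambda(V,\delta z)^{-1/2}$ is a contraction of the disc $|z-\lambda^{-1/2}|\le1$ into itself. Its fixed point gives (i) and (ii).

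For a solution as in (iii), the equation gives $\norm v_\infty\le C$, so $\Re\int V\phi v\ge c\norm v_1\ge c$. Multiplying \eqref{eq:frozen} by $V\phi$ and integrating, we find $(1-z^2\lambda)\int V\phi v=\Or(\delta)$. Hence $z=\lambda^{-1/2}+\Or(\delta)$ and $z^{-2}=\lambda(V,\delta z)$, which proves (iii).
\end{proof}

We shall use the Leray--Schauder continuation theorem in the following form \cite{LS}.

\begin{lemma}\label{lem:LS}
Let $\Omega$ be a bounded open subset of a Banach space $X$, and let $H:[0,1]\times\overline\Omega\to X$ be continuous with relatively compact range. Suppose that $H(\theta,\rho)\ne\rho$ for $\rho\in\partial\Omega$, and that $H(0,\cdot)$ is a constant belonging to $\Omega$. Then $\{(\theta,\rho)\,;\ H(\theta,\rho)=\rho\}$ contains a compact connected set that meets every level $\theta\in[0,1]$.
\end{lemma}

\section{Nonlinear dielectric resonances of arbitrary amplitude}

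\subsection{Three-dimensional case}
We begin with the a priori bound. The exponent $3$ is critical for estimating $\norm v_\infty$ by $\norm{g_\theta(v)}_1$, and the proof closes because of a logarithmic gain.

\begin{proposition}\label{prop:apriori}
There is $C_*\ge1$, depending only on $c_D$ and on an upper bound for $\diam D$, such that every principal solution, with any $\theta\in[0,1]$ and $\delta\ge0$, satisfies
\[
C_*^{-1}\le|z|\le C_*,\qquad C_*^{-1}\le|v|\le C_*\quad\text{in }D.
\]
\end{proposition}

\begin{proof}
Put $p=|v|$ and $f=|z|^2(1-\theta+\theta p^2)p$. By \eqref{eq:kernel} and the sector condition,
\[
(2^{-1/2}-\tfrac14)\,G^0p\le\Re(G^\omega v)\le|G^\omega v|\le\tfrac54G^0p .
\]
It follows from \eqref{eq:scaled} that
\begin{equation}\label{eq:twosided}
p(x)\asymp\int_D\frac{f(y)}{|x-y|}\ud y,\qquad x\in\overline D .
\end{equation}
Thus $c\norm f_1\le\min p\le|D|^{-1/2}$, while Minkowski's inequality gives $1=\norm p_2\le C\norm f_1$. Therefore $\norm f_1\asymp1$ and $p\ge c$. This implies $f\ge c|z|^2$, and so $|z|\le C$.

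Let $m=\max p=p(x_0)$ and $b=\theta|z|^2\le C$, so that $f\le C(1+bm^2)m$. Take $r=c_1(1+bm^2)^{-1/2}$ with a small constant $c_1\le1$. At $x=x_0$, the ball $B_r(x_0)$ contributes at most $Cc_1^2m$ to the integral in \eqref{eq:twosided}. Hence
\begin{equation}\label{eq:tail}
\int_{D\setminus B_r(x_0)}\frac{f(y)}{|y-x_0|}\ud y\ge cm .
\end{equation}
Since $\norm f_1\le C$, we obtain $m\le C/r\le C_1(1+\sqrt b\,m)$. If $\sqrt b\le1/(2C_1)$, then $m\le2C_1$.

Suppose instead that $\sqrt b>1/(2C_1)$. For $|y-x_0|\ge r$ we have
\[
|x-y|\le|y-x_0|\,(r+|x-x_0|)/r.
\]
Moreover $mr\ge c$, because $m\ge c$ and $b\le C$. So \eqref{eq:twosided} and \eqref{eq:tail} give $p(x)\ge c/(r+|x-x_0|)$. By \eqref{eq:density},
\[
C\ge\norm f_1\ge b\int_Dp^3\ud x\ge c\int_0^\infty\frac{|D\cap B_s(x_0)|}{(r+s)^4}\ud s\ge c\ln\frac1r .
\]
Hence $r\ge c$, and again $m\le C/r\le C$. Finally, $c\le\norm f_1\le C|z|^2$.
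\end{proof}

\begin{theorem}\label{thm:3d}
Let $d=3$. There is $\tau_0>0$, depending only on $D$, such that the following hold.
\begin{enumerate}
\item Whenever $\N>0$ and $\tau(1+\N)\ge\tau_0$, there is a principal nonlinear resonance with normalization constant $\N$. It is unique if, in addition, $\N\le c$.
\item For $\tau\ge\tau_0$, there is a compact connected set of principal solutions $(\theta,z,v)$ of \eqref{eq:scaled}, with $\delta=\delta_\tau(\theta)$, that contains the principal linear resonance and meets every level $\N\in[0,\infty]$.
\item Every principal resonance with $\N>0$ and $\tau(1+\N)\ge\tau_0$ satisfies $|u|\asymp\sqrt\N$ in $D$ and
\[
\Re\omega\asymp\frac1{\sqrt{\tau(1+\N)}},\qquad-\Im\omega\asymp\frac1{\tau(1+\N)} .
\]
More precisely, with $g=(1+|u|^2)u$,
\begin{equation}\label{eq:width}
\Im\omega=-\frac{(\Re\omega)^2}{8\pi}\,\frac{|\int_Dg\ud x|^2}{\langle g,\K_D[g]\rangle}+\Or(\delta^3).
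\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $M=2C_*^2$ and let $\U=\{\rho\in C(\overline D;\R)\,;\ M^{-1}<\rho<M\}$. For $\theta\in[0,1]$, $\delta\in[0,\delta_M]$ and $\rho\in\overline\U$, define
\begin{equation}\label{eq:F}
F(\theta,\delta,\rho)=|v(V,\delta)|^2,\qquad V=1-\theta+\theta\rho\in\mathcal V_M .
\end{equation}
By Lemma~\ref{lem:frozen}(ii), $F$ is continuous with relatively compact range. By Lemma~\ref{lem:frozen}(i), there is $\delta_0\in(0,\delta_M]$ such that the pair $(z(V,\delta),v(V,\delta))$ satisfies the conditions of Definition~\ref{def:principal} for all $V\in\mathcal V_M$ and $\delta\le\delta_0$. Set $\tau_0=\delta_0^{-2}$.

For $\delta\le\delta_0$, a fixed point of $F(\theta,\delta,\cdot)$ in $\overline\U$ therefore gives a principal solution. By Proposition~\ref{prop:apriori}, it lies in $\U$. Conversely, by that proposition and Lemma~\ref{lem:frozen}(iii), every principal solution arises in this way. At $\theta=0$ the map is constant. Its value is $|v|^2$ for the principal linear state, which belongs to $\U$ by Proposition~\ref{prop:apriori}.

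Lemma~\ref{lem:LS} with $\delta$ fixed now gives the existence in (i), and with $\delta=\delta_\tau(\theta)$ it gives (ii). The Lipschitz constant of $F$ in $\rho$ is at most $C\theta$, which gives uniqueness for small $\N$.

The bounds on $|u|$ and $\Re\omega$ follow from Lemma~\ref{lem:frozen}(i). For \eqref{eq:width}, we may replace $g$ by its positive multiple $Vv=V\phi+\Or(\delta)$. Pairing \eqref{eq:scaled} with $g$ and expanding $G^\omega$ yields
\[
\int_DV|v|^2\ud x=z^2\Big(\langle g,\K_D[g]\rangle+\frac{i\omega}{4\pi}\Big|\int_Dg\ud x\Big|^2+\Or(\delta^2)\Big).
\]
The left side is positive, $\langle g,\K_D[g]\rangle$ is real and $\asymp1$, and $|\int g|\asymp1$. Taking arguments gives \eqref{eq:width}. After increasing $\tau_0$, this implies the bound on $\Im\omega$.
\end{proof}

\begin{remark}
Fix $\tau>0$ and let $\N\to\infty$. Then $\sqrt\tau\,\omega u=\sqrt\theta\,zv$. By compactness, along a subsequence this function converges uniformly on $D$ to a positive solution of $U=\K_D[U^3]$. Large principal states are thus governed by the equation $-\Delta U=\chi_DU^3$ in $\R^3$.
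\end{remark}

\subsection{Two-dimensional case}
Here we can determine all solutions of low frequency, with no sector condition. Let $\Pi f=|D|^{-1}\int_Df$ and $\Pi^\perp=I-\Pi$. The expansion of the Hankel function gives
\begin{equation}\label{eq:2dsplit}
\K_D^\omega=\Lambda(\omega)|D|\,\Pi+\mathcal R^\omega,\qquad\Lambda(\omega)=-\frac1{2\pi}\Big(\ln\frac\omega2+\gamma_E\Big)+\frac i4,
\end{equation}
where $\gamma_E$ is Euler's constant. For small $\omega$, both $\mathcal R^\omega-\K_D$ and $\omega\partial_\omega\mathcal R^\omega$ are $\Or(|\omega|)$ as operators from $L^2(D)$ to $C(\overline D)$.

\begin{theorem}\label{thm:2d}
Let $d=2$. There are $c_0,\tau_0>0$, depending only on $D$, with the following property. Whenever $\N>0$ and $\tau(1+\N)\ge\tau_0$, equation \eqref{eq:LS} has, up to the phase of $u$, exactly one solution with
\[
\norm u_2^2=\N,\qquad\Re\omega>0,\qquad|\omega|\sqrt{\tau(1+\N)}\le c_0 .
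\]
With the phase fixed by $\int_Du>0$, it is real analytic in $(\tau,\N)$. Writing $\ell=\frac12\ln(\tau(1+\N))$, we have
\[
\omega=\sqrt{\frac{2\pi}{\tau(|D|+\N)\ell}}\,\Big(1+\Or\Big(\frac{\ln\ell}\ell\Big)\Big),\qquad u=\sqrt{\frac\N{|D|}}\,\Big(1+\Or\Big(\frac1\ell\Big)\Big),
\]
uniformly in $\N$ and on $D$.
\end{theorem}

\begin{proof}
We work with \eqref{eq:scaled} for $\Re z>0$, $|z|\le c_0\le1$ and small $\delta=e^{-\ell}$. Write $g=g_\theta(v)$.

\emph{Step 1: every solution is almost constant.} Extend $v$ to $\R^2$ by \eqref{eq:scaled}, so that $-\Delta v=\omega^2v+z^2\chi_Dg$. Let $B$ be a disc containing $\overline D$, and put $Y=\norm{\nabla v}_{L^2(B)}$. Since $\norm v_2=1$, Poincar\'e's inequality gives $\norm v_{H^1(B)}\le C(1+Y)$. The Gagliardo--Nirenberg inequality then gives
\[
\norm v_4^4\le C(1+Y)^2,\qquad\norm g_1\le C+\norm v_2\norm v_4^2\le C(1+Y).
\]
On $\partial B$ we have $|\nabla v|\le C|z|^2\norm g_1$. By Green's formula, the trace inequality and $|\omega|\le|z|$,
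\[
Y^2\le|\omega|^2\norm v_{L^2(B)}^2+|z|^2|\langle v,g\rangle|+\int_{\partial B}|v||\nabla v|\ud S\le C|z|^2(1+Y)^2 .
\]
Thus $Y\le C$ if $c_0$ is small, and $\norm g_2\le C$ by the Sobolev inequality. The function $h=\Pi^\perp v$ satisfies $h=z^2\Pi^\perp\mathcal R^\omega[g]$, so $\norm h_\infty\le C|z|^2$.

\emph{Step 2: reduction.} Fix the phase by $\Pi v>0$. Then $v=a(h)+h$, where
\[
a(h)=\big((1-\norm h_2^2)/|D|\big)^{1/2}.
\]
For small $c_0$, the map $h\mapsto z^2\Pi^\perp\mathcal R^{\delta z}[g_\theta(a(h)+h)]$ is a contraction of the set of continuous mean-zero $h$ with $\norm h_\infty\le\frac12|D|^{-1/2}$ into itself. Its fixed point $h(z)$ satisfies $\norm h_\infty\le C|z|^2$ and $\norm{\partial h}_\infty\le C|z|$, where $\partial$ is the real derivative in $z$. By Step 1, it remains to solve the mean of \eqref{eq:scaled}, which reads
\[
z^2S(z)=1,\qquad S(z)=\Lambda(\delta z)m(z)+n(z),
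\]
with $m=a^{-1}\int_Dg$ and $n=a^{-1}\Pi\mathcal R^{\delta z}[g]$. Putting $m_\theta=(1-\theta)|D|+\theta\asymp1$, we have
\[
|m-m_\theta|+|z||\partial m|\le C|z|^2,\qquad|n|+|z||\partial n|\le C .
\]

\emph{Step 3: the scalar equation.} For large $\ell$ we have $|S(z)|\asymp\ell+\ln(1/|z|)$. A solution therefore has $|z|^2\le C/\ell$. Then $|z|^2\ln(1/|z|)$ is small, and so $|z|^2\asymp1/\ell$. In that range,
\[
S(z)=\frac{m_\theta\ell}{2\pi}\Big(1+\Or\Big(\frac{\ln\ell}\ell\Big)\Big),\qquad|\partial S|\le C\sqrt\ell .
\]
All solutions thus lie in the disc $|z-z_0|\le z_0/2$, where $z_0=(2\pi/(m_\theta\ell))^{1/2}$. The map $z\mapsto S(z)^{-1/2}$ sends this disc into itself and has Lipschitz constant $\Or(1/\ell)$. It has exactly one fixed point, which is real analytic in $(\theta,\delta)$ by the implicit function theorem. The asymptotic formulas follow from $m_\theta\delta^{-2}=\tau(|D|+\N)$.
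\end{proof}

\subsection{Multiple resonances and arbitrary contrast}\label{sec:multiple}
We first remove the simplicity assumption from the small-amplitude theory. The following lemma is proved in Appendix~\ref{app}. Let $X=C(\overline D;\C)$.

\begin{lemma}\label{lem:degree}
Let $T(z)$ be a holomorphic family of compact operators on $X$, and let $z_*$ be an isolated point of the set where $I-T(z)$ is not invertible. For every sufficiently small closed disc $\Delta$ centered at $z_*$, there are $R,\eta>0$ with the following property. Suppose that $E:\Delta\times(X\setminus\{0\})\to X$ is continuous, that $E(z,\zeta v)=\zeta E(z,v)$ for $\zeta\in\C\setminus\{0\}$, and that $E$ is bounded by $\eta$ and $\eta$-Lipschitz in $v$ on the set $\{\norm v_\infty\le R,\ \norm v_2\ge1\}$. Then $v-T(z)v=E(z,v)$ has a solution with $z\in\Delta$ and $\norm v_2=1$.
\end{lemma}

\begin{theorem}\label{thm:multiple}
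Let $d=2$ or $3$, and let $r>0$.
\begin{enumerate}
\item Let $\tau>0$ be arbitrary, and let $\omega_*$ be a linear resonance of any multiplicity. For every sufficiently small $\N>0$, there is a nonlinear resonance with normalization constant $\N$ and $|\omega-\omega_*|\le r$.
\item Let $\mu>0$ be an eigenvalue, of any multiplicity, of $\K_D$ if $d=3$ or of $\Pi^\perp\K_D\Pi^\perp$ if $d=2$. Whenever $\N+\tau^{-1}$ is sufficiently small, there is a nonlinear resonance with normalization constant $\N$ and $|\sqrt\tau\,\omega-\mu^{-1/2}|\le r$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), apply Lemma~\ref{lem:degree} with $z=\omega$, $T(\omega)=\tau\omega^2\K_D^\omega$ and
\[
E(\omega,v)=\N\,T(\omega)[|v|^2v]/\norm v_2^2,
\]
and set $u=\sqrt\N v$. The point $\omega_*$ is isolated by the analytic Fredholm theorem, since $T(\omega)\to0$ as $\omega\to0$.

For (ii), replace $g_\theta(v)$ in \eqref{eq:scaled} by the homogeneous expression $(1-\theta+\theta|v|^2/\norm v_2^2)v$. If $d=3$, the equation has the form required by the lemma, with $T(z)=z^2\K_D$ and $E=\Or(\theta+\delta)$. If $d=2$, first apply the invertible operator $\Pi^\perp+\Lambda(\delta z)^{-1}\Pi$. By \eqref{eq:2dsplit}, the equation then has the required form with
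\[
T(z)=\Pi+z^2(|D|\,\Pi+\Pi^\perp\K_D),\qquad E=\Or(\theta+1/\ln\tau).
\]
Here $v=T(z)v$ is equivalent to $\Pi v=0$ and $v=z^2\Pi^\perp\K_D[v]$. In both cases the lemma applies at $z_*=\mu^{-1/2}$.
\end{proof}

The next theorem needs no assumption on the contrast or on the amplitude. The amplitude is now measured in $L^4$, which makes the problem variational on the imaginary axis.

\begin{theorem}\label{thm:imag}
Let $d=3$, $\tau>0$ and $A>0$. There are nonlinear resonances $\omega_k=-i\kappa_k$, with $\kappa_k\to+\infty$, whose resonant states $u_k$ are real and satisfy $\norm{u_k}_4=A$.
\end{theorem}

\begin{proof}
Let $\mathcal X$ be the real space $L^4(D)$ with the norm $\norm u_{\mathcal X}^2=\norm u_2^2+A^2\norm u_4^2$. It is a subspace of the $\ell^2$-sum of $L^2$ and $L^4$, so it is uniformly convex and uniformly smooth. The derivative of $\frac12\norm u_{\mathcal X}^2$,
\[
J(u)=u+A^2u^3/\norm u_4^2,
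\]
is therefore a homeomorphism onto $\mathcal X^*=L^{4/3}(D)$. Its inverse is the derivative of $\frac12\norm f^2_{\mathcal X^*}$, and the unit sphere $\mathcal S$ of $\mathcal X^*$ is a $C^1$ manifold.

For $\kappa\ge0$, let $T_\kappa=-\tau\kappa^2\K_D^{-i\kappa}$, which has the real symmetric kernel
\[
-\tau\kappa^2e^{\kappa|x-y|}/(4\pi|x-y|).
\]
By Young's inequality, convolution with an $L^2$ function maps $L^{4/3}$ into $L^4$. Hence $T_\kappa:\mathcal X^*\to\mathcal X$ is norm continuous in $\kappa$. Approximating the kernel in $L^2$ by polynomials shows that $T_\kappa$ is a limit of operators of finite rank. Define
\[
c_k(\kappa)=\sup_{Z}\min_{f\in Z}\langle f,T_\kappa f\rangle,
\]
where $Z$ ranges over the compact symmetric subsets of $\mathcal S$ of Krasnoselskii genus at least $k$. Each $c_k$ is continuous, and $c_k(0)=0$.

We claim that $c_k(\kappa)\to\infty$ as $\kappa\to\infty$. Choose a ball $B_{2\varrho}(x_0)\subset D$ and pairwise nonparallel unit vectors $n_1,\dots,n_k$, and put
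\[
f_j=\chi_{B_s(x_0+\varrho n_j)}-\chi_{B_s(x_0-\varrho n_j)} .
\]
Points in opposite balls are at distance at least $2\varrho-2s$. If $s$ is small, all other pairs of points in these $2k$ balls are at distance at most $2\varrho-3s$. For large $\kappa$, it follows that
\[
\langle f_j,T_\kappa f_j\rangle\ge c\tau\kappa^2e^{\kappa(2\varrho-2s)},\qquad|\langle f_i,T_\kappa f_j\rangle|\le C\tau\kappa^2e^{\kappa(2\varrho-3s)}\quad(i\ne j).
\]
Taking $Z=\mathcal S\cap\operatorname{span}\{f_j\}$ proves the claim.

There is thus $\kappa_k>0$ with $c_k(\kappa_k)=1$. On any bounded interval of $\kappa$, the operator $T_\kappa$ is within $\frac12$ of an operator of rank at most some fixed $n$. A set of genus greater than $n$ meets the kernel of that operator, so $c_k(\kappa)\le\frac12$ for $k>n$. Therefore $\kappa_k\to\infty$.

We now use the Ljusternik--Schnirelmann theorem on $C^1$ manifolds \cite{Szu}: for an even bounded $C^1$ functional on $\mathcal S$, the value $c_k$ is critical if the Palais--Smale condition holds at $c_1,\dots,c_k$. This condition holds at every level $c>0$. Indeed, a Palais--Smale sequence satisfies $T_\kappa f_n-cJ^{-1}(f_n)\to0$, the operator $T_\kappa$ is compact, and $J$ is continuous. We obtain $f\in\mathcal S$ with $T_{\kappa_k}f=J^{-1}(f)$.

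The function $u=J^{-1}(f)\ne0$ solves the homogeneous equation $u=T_{\kappa_k}J(u)$. After scaling $u$ so that $\norm u_4=A$, this is \eqref{eq:LS} with $\omega=-i\kappa_k$. Finally, $\K_D^\omega$ maps $L^{4/3}$ into $L^6$, so $u^3\in L^2$ and $u\in H^2(D)$.
\end{proof}

\section{Symmetry breaking in a resonator dimer}\label{sec:dimer}

Let $x^*$ be the mirror image of $x$ in the hyperplane $\{x_1=0\}$, and write $f^*(x)=f(x^*)$. A \emph{symmetric dimer} is a set $D=D_1\cup D_1^*$, where $D_1$ is a bounded Lipschitz open set with $\overline{D_1}\subset\{x_1>0\}$. We call $f$ even if $f=f^*$ and odd if $f=-f^*$.

\subsection{Three-dimensional case}
On $L^2(D_1)$, let $\mathcal A$, $\mathcal B$ and $\K_\pm^\omega$ be the integral operators with kernels
\[
G^0(x-y),\qquad G^0(x-y^*),\qquad k_\pm^\omega(x,y)=G^\omega(x-y)\pm G^\omega(x-y^*),
\]
and write $\K_\pm=\mathcal A\pm\mathcal B$. The operators $\K_\pm^\omega$ describe the action of $\K_D^\omega$ on even and odd functions. Since
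\[
k_-^0(x,y)=\frac{x_1y_1}{\pi|x-y||x-y^*|(|x-y|+|x-y^*|)},
\]
both kernels satisfy \eqref{eq:kernel} on $D_1$, with a smaller $\omega_0$. They are symmetric and have the same holomorphy and mapping properties as $G^\omega$. Nothing else about the kernel was used for the existence statements of Theorem~\ref{thm:3d}, so we obtain the following.

\begin{corollary}\label{cor:evenodd}
For sufficiently large $\tau$, a symmetric dimer has a connected set of even resonant states and a connected set of odd resonant states. Each starts at a linear subwavelength resonance and contains subwavelength states with every $\N>0$.
\end{corollary}

Our criterion for symmetry breaking involves the \emph{coupling constant}
\[
\gamma=\sup\Big\{\frac{\langle f,\mathcal Bf\rangle}{\langle f,\mathcal Af\rangle}\,;\ 0\le f\in L^2(D_1),\ f\ne0\Big\}\in(0,1].
\]
It admits an explicit bound, proved in Appendix~\ref{app}.

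\begin{proposition}\label{prop:balls}
If $D_1\subset B_R(Le_1)$ with $L>R$, then $\gamma\le(L-\sqrt{L^2-R^2})/R$. In particular, $\gamma<1/2$ if $L>5R/4$.
\end{proposition}

The next lemma shows that, although the frozen states are complex, their intensity is larger on the side where the index is larger. We keep the constant $M$ from the proof of Theorem~\ref{thm:3d}.

\begin{lemma}\label{lem:cone}
Let $V\in\mathcal V_M$ satisfy $V\ge V^*$ on $D_1$, and write $v=v(V,\delta)$, $\lambda=\lambda(V)$ and $\phi=\phi(V)$. Assume that $\delta$ is smaller than a constant depending only on $D$. If $V=V^*$, then $v=v^*$. Otherwise there is a continuous function $w_0>0$ on $\overline{D_1}$ such that
\begin{align}
w_0&=\lambda^{-1}\K_-[V^*w_0+(V-V^*)\phi],\label{eq:w0}\\
|v|^2-|v^*|^2&=(1+\Or(\delta))(\phi+\phi^*)w_0\quad\text{pointwise on }\overline{D_1}.\label{eq:imbalance}
\end{align}
\end{lemma}

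\begin{proof}
All norms are over $D_1$. Put
\[
T=\lambda^{-1}\K_-V^*,\qquad h=\lambda^{-1}\K_-[(V-V^*)\phi],\qquad\beta=\norm{V-V^*}_1.
\]
On $D_1$,
\[
\lambda\phi=\mathcal A[V\phi]+\mathcal B[V^*\phi^*]\ge\K_-[V^*\phi]+c,
\]
so $T\phi\le(1-c)\phi$. By Schur's test, $T$ has norm at most $1-c$ on $L^2(V^*\mathrm dx)$. Thus $(I-T)^{-1}$ is uniformly bounded and preserves positivity. From $k_-^0\asymp|x-y|^{-1}$ we get $h\ge c\beta$ and $\norm h_2\le C\beta$. Let $w_0=(I-T)^{-1}h\ge h$, which solves \eqref{eq:w0}.

The function $w=v-v^*$ satisfies $w=z^2\K_-^{\delta z}[V^*w+(V-V^*)v]$. By Lemma~\ref{lem:frozen}(i) and $k_-^0\ge c$, we have $z^2k_-^{\delta z}=(1+\Or(\delta))\lambda^{-1}k_-^0$ and $v=(1+\Or(\delta))\phi$ pointwise. Hence
\[
(I-T)w=h+e,\qquad|e|\le C\delta(T|w|+h).
\]
For small $\delta$ this gives $\norm w_2\le C\beta$, which settles the case $\beta=0$. It also gives
\[
T|w|\le C\norm w_2\le C\beta\le Ch.
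\]
Therefore $|e|\le C\delta h$, and $|w-w_0|\le C\delta w_0$. Now \eqref{eq:imbalance} follows from the identity $|v|^2-|v^*|^2=\Re\big(\overline{(v+v^*)}\,w\big)$.
\end{proof}

\begin{theorem}\label{thm:break}
Let $D\subset\R^3$ be a symmetric dimer with $\gamma<1/2$, and set
\[
\N_*=\frac{\gamma\,|D|}{1-2\gamma}.
\]
There are $\tau_1,C>0$, depending only on $D$, such that for every $\tau\ge\tau_1$ there is a compact connected set $\mathcal C$ of principal solutions with the following properties.
\begin{enumerate}
\item $\mathcal C$ contains the principal linear resonance and meets every level $\N\in[0,\infty]$.
\item Each state in $\mathcal C$ is either even or satisfies $|v|>|v^*|$ on $\overline{D_1}$. The second alternative holds whenever $\N>\N_*+C\tau^{-1/2}$.
\item Among the even states of $\mathcal C$, the connected component of the linear resonance contains a limit of asymmetric states. This symmetry-breaking bifurcation occurs at an amplitude
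\[
C^{-1}\le\N_{\rm crit}\le\N_*+C\tau^{-1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $F(\theta,\rho)=F(\theta,\delta_\tau(\theta),\rho)$ for the map \eqref{eq:F}, and identify principal solutions with its fixed points. For $\theta\in[0,1]$ and $\rho\in\overline\U$, let $V$, $\lambda$ and $\phi$ be as above. Let $\Sigma(\theta,\rho)$ be the largest eigenvalue of $f\mapsto\lambda^{-1}\K_-[Wf]$, where
\[
W=V^*+\theta\phi(\phi+\phi^*).
\]
The function $\Sigma$ is continuous.

\emph{Step 1: an imperfect problem.} For small $t>0$, consider
\begin{equation}\label{eq:forced}
\rho=F(\theta,\rho)+t\sgn x_1
\end{equation}
in the open set $\U_+=\{\rho\in\U\,;\ \rho>\rho^*\text{ on }\overline{D_1}\}$. The map $F$ is compact and has no fixed point on $\partial\U$. So \eqref{eq:forced} has no solution on $\partial\U$ when $t$ is small. By Lemma~\ref{lem:cone}, a solution in $\overline{\U_+}$ satisfies $\rho-\rho^*\ge2t$ on $\overline{D_1}$. There is thus no solution on $\partial\U_+$. At $\theta=0$, the right side of \eqref{eq:forced} is a constant in $\U_+$. Lemma~\ref{lem:LS} gives a compact connected set $\mathcal C_t$ of solutions that meets every level $\theta$.

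At a point of $\mathcal C_t$ with $\theta>0$, we have $V\ne V^*$, and \eqref{eq:imbalance} gives
\[
V-V^*\ge\theta(|v|^2-|v^*|^2)\ge(1-C\delta)\,\theta(\phi+\phi^*)w_0\quad\text{on }D_1 .
\]
Inserting this into \eqref{eq:w0}, we get $w_0\ge(1-C\delta)\lambda^{-1}\K_-[Ww_0]$. Pair this inequality with $W$ times the positive eigenfunction belonging to $\Sigma$. Since $w_0>0$, we obtain
\begin{equation}\label{eq:stable}
\Sigma(\theta,\rho)\le1+C\tau^{-1/2},
\end{equation}
with $C$ independent of $t$.

\emph{Step 2: the limit $t\to0$.} The sets $\mathcal C_t$ lie in one compact set. Along a sequence $t\to0$, they converge in the Hausdorff metric to a compact connected set $\mathcal C$ that meets every level $\theta$. It consists of fixed points of $F$ with $\rho\ge\rho^*$ on $D_1$, and \eqref{eq:stable} holds at its points with $\theta>0$. This proves (i). The alternative in (ii) follows from Lemma~\ref{lem:cone}.

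\emph{Step 3: even states of large amplitude violate \eqref{eq:stable}.} Let $(\theta,\rho)\in\mathcal C$ be even, with $\theta>0$. Then $\lambda\phi=\K_+[V\phi]$ and $W=V+2\theta\phi^2$. For $f=V\phi$, the definition of $\gamma$ gives
\[
\langle f,\K_-f\rangle\ge\frac{1-\gamma}{1+\gamma}\langle f,\K_+f\rangle=\frac{1-\gamma}{1+\gamma}\,\lambda\int_{D_1}V\phi^2\ud x .
\]
Use $f$ in the analogue of \eqref{eq:rayleigh} for $\Sigma$. Since $\phi^2=\rho+\Or(\delta)$, we find
\[
\Sigma\ge\frac{1-\gamma}{1+\gamma}\,\frac{\int_{D_1}V\rho\ud x}{\int_{D_1}V\rho\,q(\rho)\ud x}-C\delta,\qquad q(s):=\frac{1-\theta+\theta s}{1-\theta+3\theta s}.
\]
The mean of $\rho$ over $D_1$ is $\bar s=1/|D|$. A direct computation gives
\[
\int_{D_1}V\rho\,\big(q(\bar s)-q(\rho)\big)\ud x=\frac{2\theta(1-\theta)}{1-\theta+3\theta\bar s}\int_{D_1}\big(\rho q(\rho)-\bar sq(\bar s)\big)(\rho-\bar s)\ud x .
\]
The right side is nonnegative because $s\mapsto sq(s)$ is increasing. Consequently,
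\begin{equation}\label{eq:unstable}
\Sigma\ge\frac{1-\gamma}{1+\gamma}\,\frac1{q(\bar s)}-C\delta=\frac{1-\gamma}{1+\gamma}\,\frac{|D|+3\N}{|D|+\N}-C\delta .
\end{equation}
The main term on the right has a positive derivative in $\N$ and equals $1$ at $\N=\N_*$. For large $\tau$, comparison with \eqref{eq:stable} gives $\N\le\N_*+C\tau^{-1/2}$. This completes the proof of (ii).

\emph{Step 4: the bifurcation point.} The even states form a nonempty, closed and proper subset $\mathcal E$ of the compact connected set $\mathcal C$. By the boundary bumping theorem \cite[Chapter V]{Nad}, every component of such a subset meets the closure of $\mathcal C\setminus\mathcal E$. We apply this to the component of the linear resonance. The upper bound on $\N_{\rm crit}$ follows from (ii). For $\N\le c$ the principal solution is unique, hence even, and this gives the lower bound.
\end{proof}

\begin{remark}
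Mirror images of resonant states are resonant states. With Corollary~\ref{cor:evenodd}, the dimer thus has at least four subwavelength states, distinct up to phase, for every $\N>\N_*+C\tau^{-1/2}$: one even, one odd and two asymmetric. This agrees with the four branches computed in \cite{AGL}. Unlike \cite[Theorem 4.12]{AL}, our argument does not give a local parametrization of the bifurcating set.
\end{remark}

It is natural to ask whether every three-dimensional dimer breaks symmetry at a sufficiently large amplitude. The answer is negative. Let $B$ be the unit ball and $B_+=B\cap\{x_1>0\}$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:planes}
Let $\mu>0$ and $\theta\in[0,1]$, and let $v\in C(\overline B)$ be a positive solution of $v=\mu\K_B[g_\theta(v)]$. Then $v$ is even. Moreover, the only bounded $\psi\ge0$ such that
\begin{equation}\label{eq:sub}
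\psi(x)\le\mu\int_{B_+}k_-^0(x,y)\,(1-\theta+3\theta v(y)^2)\,\psi(y)\ud y\quad\text{in }B_+
\end{equation}
is $\psi=0$.
\end{lemma}

\begin{theorem}\label{thm:nobreak}
There is $\eta>0$ with the following property. Let $D\subset B$ be a symmetric dimer with $D_1$ convex and $|B\setminus D|\le\eta$. If $\tau\ge\eta^{-2}$, then every principal state of $D$ is even, whatever its normalization constant.
\end{theorem}

\begin{proof}
Otherwise there are such dimers $D^n$, with $|B\setminus D^n|\to0$, and principal solutions $(\theta_n,z_n,v_n)$ with $\delta_n\to0$ that are not even. By convexity, $|D_1^n\cap B_s(x)|\ge(s/2)^3|D_1^n|$ for $x\in\overline{D_1^n}$ and $s\le1$. Hence Proposition~\ref{prop:apriori} holds uniformly in $n$.

Extend $v_n$ to $\overline B$ by \eqref{eq:scaled}. The extensions are bounded in $C^{1/2}(\overline B)$. Along a subsequence, $(\theta_n,z_n,v_n)$ converges to a solution $(\theta,z,v)$ of \eqref{eq:scaled} on $B$ with $\delta=0$, $|v|\ge c$, $|\Im v|\le\Re v$ and $\int_Bv>0$. By self-adjointness, $z^2$ is real, so $\Re v$ is a positive eigenfunction of the frozen problem. Thus $z^{-2}$ is its largest eigenvalue, which is simple, and $v>0$. By Lemma~\ref{lem:planes}, $v$ is even.

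Put $w_n=v_n-v_n^*$. We have
\[
|g_{\theta_n}(v_n)-g_{\theta_n}(v_n^*)|\le\big(1-\theta_n+3\theta_n\max\{|v_n|,|v_n^*|\}^2\big)|w_n| .
\]
By the equation, $w_n/\norm{w_n}_{C(\overline B)}$ is bounded in $C^{1/2}(\overline B)$. A subsequence converges uniformly to a nonzero odd function. Its modulus satisfies \eqref{eq:sub} with $\mu=z^2$, which contradicts Lemma~\ref{lem:planes}.
\end{proof}

The theorem applies, for example, to a ball from which a thin central slab has been removed, with or without rounding of the edges.

\subsection{Two-dimensional case}
In two dimensions, symmetry is a consequence of uniqueness.

\begin{corollary}\label{cor:2d}
Let $D\subset\R^2$ and let $\tau$ be sufficiently large, depending only on $D$. For every $\N>0$, the state of Theorem~\ref{thm:2d} is invariant under all isometries that preserve $D$. No other solution of \eqref{eq:LS} bifurcates from this branch. In particular, the principal branch of a planar symmetric dimer has no symmetry-breaking bifurcation at any amplitude.
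\end{corollary}

\begin{proof}
Composition with such an isometry preserves \eqref{eq:LS}, $\omega$, $\N$ and $\int_Du$. By uniqueness, it fixes $u$. Along the branch we have $\Re z>0$ and $|z|=\Or(\ell^{-1/2})$, so $|z|<c_0$ for large $\tau$. The branch therefore lies in the interior of the region where uniqueness holds.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that, at high contrast, the principal nonlinear dielectric resonance exists at every amplitude in both dimensions. Its symmetry is never broken in two dimensions. In three dimensions it is broken when $\gamma<1/2$, but not for every dimer.

Three questions remain open. First, we do not know whether every higher subwavelength resonance continues to all amplitudes. Apart from the odd branch of a three-dimensional dimer, we obtain these resonances only for small $\N$, because our a priori bound relies on positivity. Second, for a fixed contrast $\tau<\tau_0$ and $d=3$, we can prescribe any $L^4$ norm, but we can prescribe the $L^2$ norm only when $\N$ is small or $\N\ge\tau_0/\tau-1$. Third, we do not know whether the constant $1/2$ in Theorem~\ref{thm:break} is optimal. In particular, the case of two balls with a gap of at most half their radius is not settled here.

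\appendix
\section{Auxiliary proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Let $\varphi_1,\dots,\varphi_n$ be an $L^2$-orthonormal basis of the kernel of $I-T(z_*)$, and let $\psi_1,\dots,\psi_n$ span a complement of its range. The operator
\[
(v,y)\mapsto\Big(v-T(z)v+\sum_jy_j\psi_j,\ (\langle\varphi_j,v\rangle)_j\Big)
\]
on $X\times\C^n$ is invertible at $z_*$, and hence on a small disc $\Delta$. Write the preimage of $(0,\xi)$ as $(v_0(z,\xi),Q(z)\xi)$. The matrix $Q(z)$ is holomorphic, and it is singular exactly when $I-T(z)$ is. We may assume that this happens in $\Delta$ only at $z_*$.

For $|\xi|=1$, consider the set of $v$ with $\langle\varphi_j,v\rangle=\xi_j$ and $\norm{v-v_0(z,\xi)}_\infty\le1$. On it, $\norm v_2\ge1$ and $\norm v_\infty\le R$ for a suitable $R$. If $\eta$ is small, the contraction principle gives a unique $v$ in this set, and a vector $y$, such that $(v,y)$ is mapped to $(E(z,v),\xi)$. The function $y(z,\xi)$ is continuous, and
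\[
y(z,e^{it}\xi)=e^{it}y(z,\xi),\qquad y(z,\xi)=Q(z)\xi+\Or(\eta).
\]
It suffices to find a zero of $y$ and then to normalize $v$.

Such equivariant maps are sections of a holomorphic vector bundle of rank $n$ over $\Delta\times\C\mathbb P^{n-1}$, which has complex dimension $n$. A section that does not vanish on the boundary has an algebraic number of zeros. This number is invariant under homotopies through such sections, and it is zero if the section has no zeros. For small $\eta$ and any small constant matrix $S$, the sections $y$ and $(Q(z)-S)\xi$ are homotopic in this sense.

Matrices of corank at least two form a set of complex codimension four. We can therefore choose $S$ so that $Q(z)-S$ has corank at most one for all $z\in\Delta$. By Rouch\'e's theorem, $\det(Q(z)-S)$ has a finite, nonzero number of zeros in $\Delta$. The holomorphic section $(Q(z)-S)\xi$ thus has a nonempty finite set of zeros. An isolated zero of a holomorphic section has positive index, so the algebraic number of zeros is positive, and $y$ has a zero.
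\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balls}]
Put $l=\sqrt{L^2-R^2}$ and $q=(L-l)/R$, and define
\[
y(x)=\frac{2l(x+le_1)}{|x+le_1|^2}-e_1,\qquad j(x)=\frac{\sqrt{2l}}{|x+le_1|}.
\]
Then $|y(x)|=|x-le_1|/|x+le_1|$, which is at most $q$ on $B_R(Le_1)$. For two points $x,x'$, with the obvious notation, we have $|y-y'|=jj'|x-x'|$ and $1-|y|^2=2x_1j^2$. Since $|x-x'^*|^2=|x-x'|^2+4x_1x_1'$, it follows that
\[
\frac1{|x-x'^*|}=\frac{jj'}{(1-2y\cdot y'+|y|^2|y'|^2)^{1/2}}=jj'\sum_{n\ge0}H_n(y,y').
\]
Here $H_n(y,y')=|y|^n|y'|^nP_n(\cos\angle(y,y'))$, with $P_n$ the Legendre polynomial.

Let $q<s<1$. From $(s^2-|y|^2)(s^2-|y'|^2)\ge0$ we get
\[
\frac1{|x-x'|}\ge\frac{jj'}{(s^2-2y\cdot y'+|y|^2|y'|^2/s^2)^{1/2}}=\frac{jj'}s\sum_{n\ge0}s^{-2n}H_n(y,y').
\]
Both series converge uniformly. Each $H_n$ is a positive semidefinite kernel, by the addition theorem for spherical harmonics. Integrating against $f(x)f(x')$ with $f\ge0$ therefore gives $\langle f,\mathcal Af\rangle\ge s^{-1}\langle f,\mathcal Bf\rangle$. Now let $s\to q$.
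\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:planes}]
Extend $v$ by $v=G^0*f\in C^1(\R^3)$, where $f=\mu\chi_Bg_\theta(v)$. For $0<a<1$, let $x^a$ be the reflection of $x$ in $\{x_1=a\}$. For $x_1>a$,
\[
d_a(x):=v(x^a)-v(x)=\int_{\{y_1>a\}}\big(G^0(x-y)-G^0(x-y^a)\big)\big(f(y^a)-f(y)\big)\ud y,
\]
and the kernel is positive. If $y_1>a$ and $y\in B$, then $y^a\in B$ and $f(y^a)-f(y)=b_a(y)d_a(y)$ with $0\le b_a\le C$. If $y\notin B$, then $f(y^a)-f(y)\ge0$, with strict inequality on a set of positive measure.

Let $E_a=\{y\in B\,;\ y_1>a,\ d_a(y)<0\}$. If $E_a$ is nonempty, the formula gives
\[
\sup_{E_a}|d_a|\le C|E_a|^{2/3}\sup_{E_a}|d_a|,
\]
so $|E_a|\ge c$. If $E_a$ is empty, it gives $d_a>0$ in $\{x_1>a\}$, and so $|E_{a'}|\to0$ as $a'\to a$. The set of $a\in(0,1)$ with $E_a=\emptyset$ is therefore open. It is also closed and contains all $a$ near $1$, so it is all of $(0,1)$. Letting $a\to0$ and repeating the argument in the opposite direction shows that $v$ is even. We also obtain $\psi_0:=-\partial_1v\ge0$ in $B_+$.

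Put $W=\mu(1-\theta+3\theta v^2)>0$. Differentiating $v=G^0*f$ and using symmetry gives, in $B_+$,
\[
\psi_0(x)=\int_{B_+}k_-^0(x,y)W\psi_0\ud y+h(x),\qquad h(x)=\mu\int_{\partial B\cap\{y_1>0\}}k_-^0(x,y)\,g_\theta(v)\,y_1\ud S>0 .
\]
Multiply \eqref{eq:sub} by $W\psi_0$ and integrate over $B_+$. By the symmetry of $k_-^0$, we obtain $\int_{B_+}Wh\psi\ud x\le0$. Hence $\psi=0$ almost everywhere, and then everywhere by \eqref{eq:sub}.
\end{proof}

\end{document}
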